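# The Threshold for Josephson Counterflow in Atomic Bose–Einstein Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** A double-well condensate prepared in its antisymmetric π-state can move into the higher well when a potential gradient is ramped up. Earlier simulations suggested that this counterflow is confined to a few thousand atoms and hardly depends on the trap geometry. For the same three-dimensional Gross–Pitaevskii model, we prove that the effect is governed by $X=g/[\sqrt\lambda(1+\lambda)]$, where $g$ is the nonlinearity and $\lambda$ the aspect ratio. For small $X$, a linear ramp carries a fraction of the atoms arbitrarily close to one into the higher well, however large the atom number. For large $X$, no Gaussian barrier and no monotone ramp ever produces a relative uphill displacement above $CX^{-1/5}\sqrt{\ln X}$. For an opaque barrier we also find the exact optimum over all monotone ramps, which differs for attractive and repulsive interactions.

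## 1. Introduction

The supercurrent through a weak link is set by the phase difference across it [1]. States with a phase difference of π have been seen in superfluid ³He [2]. In atomic Bose–Einstein condensates, the two-state model predicts π-oscillations and self-trapping [3], and experiments have explored such junctions over a wide range of interactions [4].

Sakellari, Proukakis, Leadbeater and Adams [5] found numerically that a condensate in the π-state responds to a growing tilt by flowing uphill. The effect weakened as the nonlinearity $g$ increased. They asked whether the trap geometry could restore it, and tested aspect ratios $1\le\lambda\le\sqrt8$. The revised version of their work [6] concludes that it cannot, and that the effect is restricted to a few thousand atoms.

Nonlinear Landau–Zener theory shows that adiabatic following in the two-state model fails when the ratio $\Lambda$ of interaction to tunnelling exceeds one [7]. A related breakdown has been observed in coupled tubes [8]. Population can also be transferred by specially designed forces [9] or by a moving barrier [10], and the two-state model has been justified for weak nonlinearity [11]. To our knowledge, the largest counterflow that a rising gradient can produce has not been determined.

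We show that the limit on atom number is set by the geometry, and we find it up to constant factors. Theorem 1 gives nearly complete counterflow for $g\ll\sqrt\lambda(1+\lambda)$. For $g\gg\sqrt\lambda(1+\lambda)$, it excludes any appreciable uphill displacement, for all barrier heights and waists, all monotone ramps and all times. This second part uses no mode truncation. Theorem 2 gives the exact optimum for an opaque barrier: complete transfer is possible precisely when $\Lambda\le2$.

Some ingredients are known. Williams [12] predicted that pancake traps favour Josephson oscillations, and $g\sim\lambda^{3/2}$ is the usual crossover to two-dimensional behaviour [13]. Our work identity is a relative of the passivity bounds of thermodynamics [14].

Section 2 sets out the model and its static properties. Section 3 treats the dynamics, Section 4 discusses experimental scales, and Section 5 concludes.

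## 2. The condensate in a double-well potential

In transverse oscillator units, the normalised wavefunction obeys the Gross–Pitaevskii (GP) equation

$$i\partial_t\psi=\big[H_0+g|\psi|^2+\Delta(t)z\big]\psi,\qquad H_0=H_\perp+H_z, \tag{1}$$

$$H_\perp=-\tfrac12\nabla_\perp^2+\tfrac12r^2-1,\qquad H_z=-\tfrac12\partial_z^2+v(z),$$

$$v(z)=\tfrac12\lambda^2z^2+he^{-z^2/w^2}-v_{\min}.$$

Here $r$ is the transverse radius, and the constant $v_{\min}$ makes $\min v=0$. Both $H_\perp$ and $H_z$ are nonnegative. Up to a constant shift of energy, this is the model of [5].

The energy without the tilt is

$$E[\psi]=\langle\psi,H_0\psi\rangle+\frac g2\int|\psi|^4 .$$

It is defined on the space $\Sigma$ of $H^1$ functions with finite second moments. Unless stated otherwise, $g\ge0$.

The ground state $u$ is the unique positive normalised minimiser of $E$ [15]. It is even in $z$, smooth and rapidly decaying, and it solves $H_0u+gu^3=\mu u$. The *π-state* $\phi$ is a minimiser among normalised functions that are odd in $z$.

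We measure counterflow by

$$N=\int\operatorname{sgn}(z)|\psi|^2,\qquad Z=\int z|\psi|^2,$$

and compare $Z$ with $d=\int|z||\phi|^2$. For $\Delta>0$, positive $N$ and $Z$ mean uphill motion. Our sign for $N$ is opposite to that of [5].

We first consider an *opaque barrier*. By this we mean a limit at fixed $\lambda$ in which $w\to0$, $hw\to\infty$ and $he^{-z^2/w^2}\to0$ for each $z\ne0$. An example is $h=w^{-2}$.

Let $e_0<e_1<\dots$ be the eigenvalues of $H_z$ and $\chi_j$ its real normalised eigenfunctions, with $\chi_0,\chi_1>0$ for $z>0$. Put

$$\kappa=e_1-e_0,\qquad \varphi_\pm=\frac{e^{-r^2/2}}{\sqrt\pi}\,\frac{\chi_0\pm\chi_1}{\sqrt2},\qquad Q[\psi]=\langle\psi,(H_0-e_0)\psi\rangle .$$

For a normalised state, define $c_\pm=\langle\varphi_\pm,\psi\rangle$, $n=|c_+|^2-|c_-|^2$ and $x-iy=2\bar c_+c_-$.

**Lemma 1.** *In the opaque limit $\kappa\to0$, while $\int z\varphi_+^2$ and $\int\varphi_+^4$ tend to positive limits $d_0$ and $I$. If $Q[\psi]\to0$, then $\psi-c_+\varphi_+-c_-\varphi_-\to0$ in $\Sigma$, and*

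$$N=n+o(1),\qquad Z=d_0n+o(1),\qquad \int|\psi|^4=\tfrac I2(1+n^2)+o(1), \tag{2}$$

$$Q[\psi]\ge\tfrac\kappa2\,[1-x+o(1)]. \tag{3}$$

*Proof.* We have $v_{\min}\to0$. A normalised sequence with bounded axial energy has a subsequence that converges in $L^2$ and locally uniformly. Its limit vanishes at $z=0$, because the barrier has integral at least $2hw/e$ over $|z|<w$. Conversely, the barrier energy of a fixed function supported away from $z=0$ tends to zero.

The min–max principle in each parity sector therefore gives convergence to the oscillator with a hard wall at $z=0$. Thus $e_0,e_1\to3\lambda/2$ and $e_2\to7\lambda/2$, and the $\varphi_\pm$ converge in $L^2$ to mirror images supported in $\pm z\ge0$. They are bounded in $\Sigma$, so they also converge in $L^4$ and in $L^2$ with weight $|z|$.

On their span, $H_0-e_0=\frac\kappa2(1-\sigma_x)$. On the orthogonal complement, $H_0-e_0$ is bounded below by a positive constant, so its quadratic form controls the $\Sigma$ norm. The claims follow. ∎

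We next turn to strong nonlinearity and an arbitrary barrier. Define

$$X=\frac{g}{\sqrt\lambda\,(1+\lambda)} .$$

**Proposition 2.** *There are absolute constants $C$ and $X_0$ with the following property. If $X\ge X_0$, then for all $h\ge0$ and $w>0$, every normalised $\psi$ with $E[\psi]\le E[\phi]$ satisfies*

$$\int\big||\psi|^2-u^2\big|+\frac{|Z|}{d}\le CX^{-1/5}\sqrt{\ln X}. \tag{4}$$

*Proof.* The symbol $\lesssim$ denotes an inequality up to an absolute constant, and $X$ is taken large. We show that the energy $\delta=E[\phi]-E[u]$ stored in the node is too small to rearrange the density.

*Step 1: scales.* Write $v(z)=U(z^2)$. The function $U$ is convex, has $U'\le\lambda^2/2$, and vanishes at some $z_0^2$ with $z_0\ge0$. Define $L>z_0$ by $v(L)=\mu$. Then

$$\mu\le\tfrac12\lambda^2L^2,\qquad v(z)\ge\mu z^2/L^2\quad\text{for }|z|\ge L. \tag{5}$$

Set

$$Y=\mu L^2,\qquad G=\frac{g}{(1+\mu)L}.$$

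In the ground state, $\mu=\langle H_\perp\rangle+\langle H_z\rangle+g\int u^4$, and each term is nonnegative. Hence $\langle r^2\rangle\le2(1+\mu)$ and, by (5), $\langle z^2\rangle\le2L^2$. The uncertainty relation gives $Y\ge1/16$. Together with (5), this yields

$$L\gtrsim\lambda^{-1/2},\qquad \mu\le\lambda\sqrt Y. \tag{6}$$

By Chebyshev's inequality, half the mass lies in a cylinder of volume $\lesssim(1+\mu)L$. The Cauchy–Schwarz inequality then gives $G\lesssim g\int u^4\le\mu$. It follows that

$$g\lesssim\sqrt{\mu Y}\,(1+\mu)\lesssim\sqrt\lambda\,(1+\lambda)\,Y^{5/4}.$$

We have shown that

$$G\lesssim\mu,\qquad Y\gtrsim X^{4/5}. \tag{7}$$

*Step 2: three variational inequalities.* Let $H=H_0+gu^2-\mu$ and $\rho=|\psi|^2-u^2$. We use the standard identities (compare [16])

$$\langle uf,Huf\rangle=\tfrac12\int u^2|\nabla f|^2,\qquad E[\psi]-E[u]=\langle\psi,H\psi\rangle+\frac g2\int\rho^2. \tag{8}$$

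In particular, $H\ge0$. Taking $f$ to be a bounded Lipschitz function $\zeta(z)$ and dropping nonnegative terms gives

$$\int\zeta^2(v+gu^2-\mu)u^2\le\tfrac12\int\zeta'^2u^2. \tag{9}$$

Next, put $p(\ell)=\int_{|z|<\ell}u^2$ and $q(\ell)=g\int_{|z|<\ell}u^4$, and suppose that $p(\ell)\le\frac12$. Use the normalised multiple of $u\operatorname{sgn}(z)\min(|z|/\ell,1)$ as an odd trial state. It has $|\rho|\le u^2$ for $|z|<\ell$ and $|\rho|\le2p(\ell)u^2$ elsewhere. By (8) and $g\int u^4\le\mu$,

$$\delta\le(\ell^{-2}+\mu)\,p(\ell)+q(\ell). \tag{10}$$

Finally, suppose that $v\le\mu/4$ on an interval of length $m$. Let $\theta$ be the normalised product of the lowest sine mode on that interval and a transverse Gaussian with $\langle r^2\rangle=\sigma\ge1$. This Gaussian has

$$\langle H_\perp\rangle=\tfrac12(\sigma+\sigma^{-1})-1\le\tfrac12(\sigma-1). \tag{11}$$

Take $\sigma=1+\mu/2$. From $\langle\theta,H\theta\rangle\ge0$ and $\max\theta^2=2/(\pi\sigma m)$ we get

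$$\mu\le\frac\mu2+\frac{\pi^2}{2m^2}+\frac{2g}{\pi\sigma m},\qquad\text{so}\qquad \mu\lesssim\frac1{m^2}+\frac{GL}m. \tag{12}$$

*Step 3: the cost of the node.* We claim that

$$\delta\lesssim GX^{-2/5},\qquad p(cL)\le\tfrac12\ \text{ for an absolute }c>0. \tag{13}$$

*Case A: $v\ge2\mu$ throughout $|z|\le L/2$.* In (9), let $\zeta$ equal one for $|z|\le L/4$ and fall linearly to zero at $|z|=L/2$. This gives

$$\mu\,p(L/4)+q(L/4)\le8/L^2 .$$

Hence $p(L/4)\le8/Y\le\frac12$, and (10) gives $\delta\lesssim L^{-2}$.

Put $\Gamma=GL^2$. Since $v'\le\lambda^2L$ on $[0,L]$, we may use (12) on the interval of length $m=\mu/(4\lambda^2L)$ that starts at $z_0$. It shows that either $\mu^3\lesssim\lambda^4L^2$ or $\mu^2\lesssim\lambda^2\Gamma$. By (6), both alternatives imply $\mu/L\lesssim\lambda^{3/2}(1+\sqrt\Gamma)$. Therefore

$$g=\Gamma\,\frac{1+\mu}L\lesssim\sqrt\lambda\,(1+\lambda)\,(\Gamma+\Gamma^{3/2}).$$

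Thus $\Gamma\gtrsim X^{2/3}$ and $\delta\lesssim G/\Gamma\lesssim GX^{-2/3}$, which implies (13).

*Case B: $v<2\mu$ somewhere in $|z|\le L/2$.* By convexity, $U\le2\mu$ on $[L^2/4,L^2]$. Contract this interval towards $z_0^2$ by a factor of 8. The result lies in $[0,L^2]$, has length $3L^2/32$, and has $U\le\mu/4$ on it. The corresponding interval in $z$ has length at least $3L/64$. So (12) gives $\mu\lesssim\mu/Y+G$, and hence $\mu\lesssim G$ by (7).

Let $\nu(z)=\int u^2\,d^2r$. At a maximum of $\nu$ we have $\nu''\le0$, and so $\int u\,\partial_z^2u\,d^2r\le0$. Multiply the stationary equation by $u$ and integrate over that plane. This gives

$$\int r^2u^2\,d^2r\le2(1+\mu)\nu,\qquad g\int u^4\,d^2r\le\mu\nu .$$

The first inequality puts half of $\nu$ in a disc of area $4\pi(1+\mu)$, so $\int u^4d^2r\gtrsim\nu^2/(1+\mu)$. The second then gives

$$\max\nu\lesssim\frac{\mu(1+\mu)}g=\frac\mu{GL}\lesssim\frac1L .$$

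This proves the second part of (13).

Now take $\ell=\mu^{-1/2}$, so that $p(2\ell)\lesssim Y^{-1/2}$. Equation (9), with a cutoff between $\ell$ and $2\ell$, gives $q(\ell)\lesssim\mu\,p(2\ell)$. By (10) and (7), $\delta\lesssim\mu Y^{-1/2}\lesssim GX^{-2/5}$.

*Step 4: tails.* Let $E[\psi]\le E[\phi]$. By (8), $\langle\psi,H\psi\rangle\le\delta$ and $\int\rho^2\le2\delta/g$.

Let $\zeta$ vanish for $|z|\le3L/2$, equal one for $|z|\ge2L$, and be linear in between. The first identity in (8) gives

$$\langle\zeta\psi,H\zeta\psi\rangle\le2\delta+4/L^2 .$$

On the support of $\zeta$, (5) gives $v-\mu\ge\mu z^2/(2L^2)$. Hence

$$\int_{|z|>2L}\frac{z^2}{L^2}|\psi|^2\lesssim\frac\delta\mu+\frac1Y\lesssim X^{-2/5}. \tag{14}$$

This holds in particular for $\psi=u$.

For the transverse tail, take $f=\min\{e^{r^2/[4(1+\mu)]},k\}$ in (8). We have $|\nabla f|^2\le r^2f^2/4$ and $H\ge r^2/2-1-\mu$, so

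$$\int f^2\big(\tfrac38r^2-1-\mu\big)u^2\le0 .$$

Splitting the integral at $r^2=16(1+\mu)/3$ shows that $\int f^2u^2\le2e^{8/3}$. Letting $k\to\infty$, we find that $u^2$ has mass $\lesssim X^{-1/2}$ in the region $r^2>(1+\mu)\ln X$.

*Step 5: conclusion.* The cylinder $\Omega=\{|z|\le2L,\ r^2\le(1+\mu)\ln X\}$ has volume $4\pi(g/G)\ln X$. Since $\int\rho=0$ and the negative part of $\rho$ is at most $u^2$,

$$\int|\rho|\le2|\Omega|^{1/2}\|\rho\|_2+2\int_{\Omega^c}u^2\lesssim\sqrt{\frac{\delta\ln X}G}+X^{-2/5}\lesssim X^{-1/5}\sqrt{\ln X}.$$

Because $Z=\int z\rho$, this bound and (14) give $|Z|\lesssim LX^{-1/5}\sqrt{\ln X}$.

Finally, apply the density bound to $\psi=\phi$. By (13), at least a quarter of the mass of $\phi$ lies in $|z|\ge cL$. Thus $d\gtrsim L$. ∎

## 3. Counterflow dynamics

A *ramp* is a continuous, piecewise $C^1$, nondecreasing function $\Delta(t)$ with $\Delta(0)=0$. The initial state is $\psi(0)=\phi$. We call $t$ a *record time* if $Z(t)\ge Z(t')$ for all $t'\le t$, so that the cloud is at its highest point so far.

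By a theorem of Carles [17], (1) has a unique solution in $\Sigma$. It continues as long as $\|\nabla\psi\|_2$ stays bounded, it is global for $g\ge0$, and it obeys

$$\frac d{dt}\big(E[\psi]+\Delta Z\big)=\dot\Delta Z. \tag{15}$$

Our main result is the following.

**Theorem 1.**

*(a) For each $\varepsilon\in(0,1)$ there are positive constants $X_*,h_*,w_*,R_*,s_*$, depending only on $\varepsilon$, with the following property. Whenever $0\le X\le X_*$, the barrier and ramp*

$$h=\lambda h_*,\qquad w=w_*/\sqrt\lambda,\qquad \Delta(t)=\lambda^{3/2}R_*\min(\lambda t,s_*) \tag{16}$$

*give $N\ge1-\varepsilon$ and $Z/d\ge1-\varepsilon$ throughout $s_*\le\lambda t\le s_*/\varepsilon$. Both inequalities also hold at some record time.*

*(b) If $X\ge X_0$, then for every $h\ge0$, every $w>0$ and every ramp,*

$$\frac{Z(t)}d\le CX^{-1/5}\sqrt{\ln X}\qquad\text{for all }t\ge0 .$$

*The same bound holds for $|N|$ at every record time. The constants $C$ and $X_0$ are absolute.*

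A ramp can supply an unlimited amount of energy, so part (b) does not follow from energy conservation. It follows because none of the supplied energy is present at a record time.

**Lemma 3.** *At every record time, $E[\psi(t)]\le E[\psi(0)]$.*

*Proof.* Integrating (15) and writing $\Delta(t)=\int_0^t\dot\Delta$ gives

$$E[\psi(t)]-E[\psi(0)]=\int_0^t\big[Z(t')-Z(t)\big]\dot\Delta(t')\,dt'. \tag{17}$$

At a record time the integrand is nonpositive. ∎

*Proof of Theorem 1(b).* By Lemma 3, Proposition 2 applies at each record time. Since $u$ is even, $|N|\le\int\big||\psi|^2-u^2\big|$. For a general $t$, the maximum of $Z$ on $[0,t]$ is attained at a record time. ∎

For part (a) we need the two-state dynamics. Reductions of this kind are known [11]. We include a short proof for our setting.

Take the opaque limit with $gI/\kappa\to\Lambda\in\mathbb R$. If $g<0$, define $\phi$ as a minimiser among normalised odd states with $Q\le1$. On that set the interaction energy is $O(\kappa)$, by the Sobolev inequality. For either sign of $g$, the trial state $(\varphi_+-\varphi_-)/\sqrt2$ gives

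$$E[\phi]-e_0\le\tfrac\kappa2\big[2+\tfrac12\Lambda+o(1)\big]. \tag{18}$$

Hence $Q[\phi]=O(\kappa)$. The extra constraint is therefore inactive, $\phi$ is stationary, and $d\to d_0$ by Lemma 1.

**Lemma 4.** *Fix a ramp $b(\tau)$, and let $\tau=\kappa t$ and $\Delta=\kappa b(\tau)/(2d_0)$. Uniformly on bounded intervals of $\tau$, both $N$ and $Z/d$ converge to the component $n$ of the solution of*

$$n'=y,\qquad x'=(b+\Lambda n)y,\qquad y'=-n-(b+\Lambda n)x \tag{19}$$

*that starts from $(x,y,n)=(-1,0,0)$.*

*Proof.* While $Q\le1$, the solution is bounded in $\Sigma$. The interaction energy and the right side of (17) are then $O(\kappa)$, so $Q=O(\kappa)$. By continuity $Q$ never reaches 1, which also excludes collapse. Lemma 1 thus applies on the whole interval.

Project (1) onto $\varphi_\pm$ and remove a common phase. This gives

$$ic_\pm'=-\tfrac12c_\mp\pm\tfrac12b\,c_\pm+\Lambda|c_\pm|^2c_\pm+o(1).$$

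Initially $c_+=-c_-$, by parity. Gronwall's inequality and (2) complete the proof. ∎

*Proof of Theorem 1(a).* We first fix the barrier and ramp using the linear problem. We then control the interactions uniformly in $g$ and $\lambda$.

*Step 1: the linear problem.* Take $g=0$ and $\lambda=1$. The two-state Hamiltonian $\frac12(b\sigma_z-\sigma_x)$ has a gap of at least 1. Its upper eigenvector has $n=b/\sqrt{1+b^2}$, and at $b=0$ it is the initial state.

Let $b=b_1\min(\tau/\tau_1,1)$. Choose $b_1$ large and then $\tau_1$ large. By the adiabatic theorem [18], the state stays within $O(1/\tau_1)$ of the upper eigenvector, up to a phase. Hence $n\ge1-\varepsilon/4$ for all $\tau\ge\tau_1$.

Apply Lemma 4 on $[0,\tau_1/\varepsilon]$ and fix a sufficiently opaque barrier $(h_*,w_*)$. Call its axial Hamiltonian $A$. This also fixes $s_*=\tau_1/\kappa$ and a gradient $F(s)=R_*\min(s,s_*)$. The solution of

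$$i\partial_s\chi=(A+Fz)\chi,\qquad\chi(0)=\chi_1,$$

then satisfies

$$N,\ Z/d\ge1-\tfrac\varepsilon2\ \text{ on }[s_*,s_*/\varepsilon],\qquad |N-Z/d|\le\tfrac\varepsilon4\ \text{ on }[0,s_*/\varepsilon]. \tag{20}$$

In the rest of this proof, $X\le1$, $s\le s_*/\varepsilon$, and constants $C$ depend only on $\varepsilon$.

*Step 2: the initial state.* For general $g$ and $\lambda$, use (16) and put $\Psi(\mathbf r,z,s)=\lambda^{-1/4}\psi(\mathbf r,z/\sqrt\lambda,s/\lambda)$. This leaves $N$ and $Z/d$ unchanged, and

$$i\partial_s\Psi=(A+Fz)\Psi+\lambda^{-1}H_\perp\Psi+X(1+\lambda)|\Psi|^2\Psi. \tag{21}$$

The energy of the last two terms is

$$K[\Psi]=\lambda^{-1}\langle\Psi,H_\perp\Psi\rangle+\tfrac12X(1+\lambda)\|\Psi\|_4^4 .$$

As an odd trial state, take $\chi_1$ times a transverse Gaussian with $\sigma=1+\lambda\sqrt X$. By (11), it has

$$K\le\frac{\sqrt X}2+\frac{CX(1+\lambda)}{1+\lambda\sqrt X}\le C\sqrt X .$$

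On odd functions, $\chi_1$ is the lowest eigenfunction of $A$ and is separated from the others by a gap. The rescaled π-state $\Psi_0$ therefore satisfies

$$K[\Psi_0]+\|\Psi_0-f\chi_1\|_2^2\le C\sqrt X,\qquad\text{where } f(\mathbf r)=\int\chi_1\Psi_0\,dz. \tag{22}$$

*Step 3: comparison.* Let $\Phi(s)=f\chi(s)$. Projection onto $\chi_1$ commutes with $H_\perp$, so $\langle f,H_\perp f\rangle\le\langle\Psi_0,H_\perp\Psi_0\rangle$. Hölder's inequality gives $\|f\|_4\le\|\chi_1\|_{4/3}\|\Psi_0\|_4$. Since $\chi(s)$ is bounded in $H^1$, it follows that $K[\Phi(s)]\le C\sqrt X$.

The total energy $\langle A\rangle+K+FZ$ of $\Psi$ has derivative $F'Z$. Since $A\ge z^2/2-C$, Gronwall's inequality gives $K[\Psi(s)]+\|z\Psi(s)\|_2^2\le C$.

The axial terms cancel in the derivative of the overlap $\langle\Phi,\Psi\rangle$. By the Cauchy–Schwarz and Hölder inequalities,

$$\Big|\frac d{ds}\langle\Phi,\Psi\rangle\Big|\le K[\Phi]^{1/2}K[\Psi]^{1/2}+2K[\Phi]^{1/4}K[\Psi]^{3/4}\le CX^{1/8}.$$

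Both norms are conserved, so (22) gives $\|\Psi-\Phi\|_2^2\le CX^{1/8}$.

The second moments in $z$ are bounded, and $\|f\|_2^2=1-O(\sqrt X)$. Hence $N$, $Z$ and $d$ differ from their values for $\chi$ by $O(X^{1/16})$. For small $X_*$, (20) gives the claim on $[s_*,s_*/\varepsilon]$. It also gives the claim at the time where $Z$ is largest on $[0,s_*/\varepsilon]$, which is a record time. ∎

The transverse profile $f$ need not be close to an oscillator state. The proof covers clouds deep in the transverse Thomas–Fermi regime.

At fixed geometry, Lemma 3 also tells us how much can be gained by shaping the ramp.

**Theorem 2.** *Fix $\lambda$ and take the opaque limit with $gI/\kappa\to\Lambda$. For $g\ge0$, the supremum of $Z(t)/d$ over all ramps and all times converges to*

$$M(\Lambda)=\begin{cases}1,&\Lambda\le2,\\[2pt] 2\sqrt{\Lambda-1}/\Lambda,&\Lambda\ge2.\end{cases}$$

*So does the supremum of $N$ over all ramps and record times. For $g<0$, the latter supremum converges to 1 for every $\Lambda\le0$.*

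*Proof. Upper bound.* Let $g\ge0$. At a record time, Lemma 3 and (18) give $Q=O(\kappa)$, uniformly in the ramp and the time. Combining (2), (3) and (18) gives

$$\tfrac12\Lambda n^2\le1+x+o(1)\le1+\sqrt{1-n^2}+o(1).$$

Dividing by $1+\sqrt{1-n^2}$, we obtain $\Lambda\big(1-\sqrt{1-n^2}\big)\le2+o(1)$. Hence $|n|\le M(\Lambda)+o(1)$. By (2), this bounds $N$ and $Z/d$ at record times, and therefore $Z/d$ at all times.

*Lower bound.* By Lemma 4, it suffices to reach any $n_1<M(\Lambda)$ in (19). We may let $b$ jump at $\tau=0$, because a sufficiently short linear rise changes the solution arbitrarily little.

For constant $b>0$, (19) gives $x=-1+B$ with $B=bn+\frac12\Lambda n^2$. Hence

$$n'^2=P(n):=1-n^2-(1-B)^2,\qquad n''(0)=b>0 .$$

The solution reaches $n_1$ in finite time if $P>0$ on $(0,n_1]$.

For $0\le\Lambda<2$, take $b=1-\Lambda/2$. Then $n^2\le B\le n$ on $(0,1)$, so $P\ge n^2(1-n^2)>0$.

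For $\Lambda\ge2$, write

$$P=\tfrac14\Lambda^2n^2(M^2-n^2)+bn(2-\Lambda n^2-bn).$$

For $b\le1$, both terms are positive on some interval $(0,n_2]$ independent of $b$. On $[n_2,n_1]$ the first term dominates once $b$ is small.

For $\Lambda<0$, take instead $b=1-\Lambda\sin^2(\tau/\sqrt2)$, which increases on $[0,\pi/\sqrt2]$. Substitution shows that (19) is solved by $n=\sin^2(\tau/\sqrt2)$ and $x=n-1$. This reaches $n=1$. ∎

The value $2\sqrt{\Lambda-1}/\Lambda$ is the familiar height of the separatrix of the undriven junction [3]. Theorem 2 shows that no monotone drive can carry the cloud beyond it, even one strong enough to excite higher modes. It also shows that complete transfer survives up to twice the adiabatic limit $\Lambda=1$ of [7], and that the sign of the interaction matters. Using the force to cancel the interaction, as we did for $\Lambda<0$, is an idea found in [9].

## 4. Experimental considerations

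The atom number is $\mathcal N=ga_\perp/(4\pi a)$, where $a_\perp$ is the transverse oscillator length and $a$ the scattering length. By Theorem 1, the largest repulsive condensate that allows nearly complete counterflow has, up to constant factors,

$$\mathcal N\sim\sqrt\lambda\,(1+\lambda)\,\frac{a_\perp}a .$$

For a pancake trap this is proportional to $\omega_z^{3/2}/\omega_\perp^2$.

In physical units, the barrier, gradient and duration in (16) depend on the trap only through $\omega_z$. Weakening the transverse confinement at fixed $\omega_z$ therefore raises the allowed atom number without lengthening the experiment. This removes the competition between atom number and observation time described in [5]. The geometry scan in [5], at $g=10\pi$, covered only values of $X$ between about 5 and 16.

We have not computed the constants in Theorem 1. The following local-density estimate indicates their size, but it is not a proved result.

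For $h=4$ and $w=\lambda=1$, the values quoted in [6] correspond to $\kappa\approx0.1$ and $I\approx0.07$. Scale this barrier as in (16), and treat each column of a Thomas–Fermi pancake as a separate junction. The central column has

$$\Lambda\approx\frac{2\,(gI\sqrt\lambda)^{1/2}}{\kappa\lambda}.$$

The adiabatic condition $\Lambda\le1$ then reads $g\le0.036\,\lambda^{3/2}$.

For ²³Na with $\omega_\perp=2\pi\times5$ Hz, this allows about $10^4$ atoms at $\lambda=100$ and $3\times10^5$ at $\lambda=1000$. The condition $\Lambda\le1$ in the spherical trap allows about 400. The barrier waists would be about 0.9 μm and 0.3 μm, the second of which would call for an optical superlattice.

Theorem 1(a) concerns a finite holding time. Over longer times the excited cloud may decay into transverse motion, much as in the slow sweeps of [8].

## 5. Conclusions

Within GP theory, Josephson counterflow has no intrinsic limit on atom number. It can be made nearly complete when $g\ll\sqrt\lambda(1+\lambda)$. In the opposite regime, no Gaussian barrier or monotone ramp gives an appreciable uphill displacement. For an opaque barrier the optimal transfer is exactly $M(\Lambda)$.

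The threshold is determined up to constant factors, and we do not claim that the decay exponent $1/5$ is optimal for the dynamics. Our upper bounds control the displacement at all times, but the population difference only at record times. Thermal and quantum fluctuations lie outside the model.

## References

[1] Josephson B D 1962 *Phys. Lett.* **1** 251

[2] Backhaus S *et al* 1998 *Nature* **392** 687

[3] Smerzi A, Fantoni S, Giovanazzi S and Shenoy S R 1997 *Phys. Rev. Lett.* **79** 4950; Raghavan S, Smerzi A, Fantoni S and Shenoy S R 1999 *Phys. Rev. A* **59** 620

[4] Albiez M *et al* 2005 *Phys. Rev. Lett.* **95** 010402; Zibold T *et al* 2010 *Phys. Rev. Lett.* **105** 204101; Spagnolli G *et al* 2017 *Phys. Rev. Lett.* **118** 230403

[5] Sakellari E, Proukakis N P, Leadbeater M and Adams C S 2003 arXiv:cond-mat/0308104

[6] Sakellari E, Proukakis N P, Leadbeater M and Adams C S 2004 *New J. Phys.* **6** 42 (arXiv:cond-mat/0312396)

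[7] Wu B and Niu Q 2000 *Phys. Rev. A* **61** 023402; Zobay O and Garraway B M 2000 *Phys. Rev. A* **61** 033603; Liu J *et al* 2002 *Phys. Rev. A* **66** 023404

[8] Chen Y-A, Huber S D, Trotzky S, Bloch I and Altman E 2011 *Nature Phys.* **7** 61

[9] Weiss C and Jinasundera T 2005 *Phys. Rev. A* **72** 053626

[10] Nesterenko V O, Novikov A N and Suraud E 2013 arXiv:1312.2750

[11] Sacchetti A 2002 arXiv:math-ph/0212024; Bambusi D and Sacchetti A 2007 *Commun. Math. Phys.* **275** 1

[12] Williams J 2001 *Phys. Rev. A* **64** 013610

[13] Görlitz A *et al* 2001 *Phys. Rev. Lett.* **87** 130402

[14] Pusz W and Woronowicz S L 1978 *Commun. Math. Phys.* **58** 273; Allahverdyan A E, Balian R and Nieuwenhuizen Th M 2004 *Europhys. Lett.* **67** 565

[15] Lieb E H, Seiringer R and Yngvason J 2000 *Phys. Rev. A* **61** 043602

[16] Lassoued L and Mironescu P 1999 *J. Anal. Math.* **77** 1

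[17] Carles R 2011 *Commun. Math. Sci.* **9** 937 (arXiv:0910.4893)

[18] Kato T 1950 *J. Phys. Soc. Japan* **5** 435
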